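\documentclass[11pt,reqno]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vP}{\mathsf{P}}
\newcommand{\vG}{\mathsf{G}}
\newcommand{\vV}{\mathsf{V}}
\newcommand{\vD}{\mathsf{D}}
\newcommand{\vY}{\mathsf{Y}}
\newcommand{\vF}{\mathsf{F}}
\newcommand{\vZ}{\mathsf{Z}}

\title[Non-uniqueness and complexity of algebraic flux correction]{Non-uniqueness and computational complexity of algebraic flux correction schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
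Algebraic flux correction enforces the discrete maximum principle for linear convection--diffusion--reaction equations by means of a nonlinear finite element scheme. The discrete problem is known to be solvable. Its uniqueness and its efficient solution have remained open in the convection-dominated regime. This paper shows that uniqueness fails for the Kuzmin, BJK, MUAS, and monolithic convex limiters, even for constant coefficients, zero source, and a uniform mesh. For variable coefficients, three axioms on the limiter imply that the number of solutions can be exponential in the number of unknowns, and that it is PPAD-hard to reach a fixed residual tolerance. For the four limiters above, the latter problem is PPAD-complete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}

Galerkin approximations of convection-dominated problems violate the maximum principle, and linear artificial diffusion repairs this only at the price of smeared layers. Algebraic flux correction therefore lets the amount of artificial diffusion depend on the discrete solution. The idea goes back to flux-corrected transport \cite{bb1973,z1979}. Standard choices for steady problems are the Kuzmin limiter \cite{k2007}, the BJK limiter \cite{bjk2017}, the monotone upwind-type algebraically stabilized (MUAS) method \cite{jk2022}, and the monolithic convex (MC) limiter \cite{k2020}. We refer to \cite{bjk2024} for a survey.

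The resulting scheme is nonlinear although the differential equation is linear. Existence of a solution follows from Brouwer's theorem \cite{bjk2016,bjk2017,jk2022}. A one-dimensional variant outside this framework may even fail to have a solution \cite{bjk2015}. Uniqueness is known only under additional conditions. It holds for a related edge-based scheme if diffusion dominates \cite{bbk2017}, for convection--reaction equations under a coercivity condition and a restriction on the limiter \cite{l2019}, and whenever the stabilization has a sufficiently small Lipschitz constant \cite{jk2022}. John and Knobloch \cite[Section~4]{jk2022} point out that this smallness condition often fails and that uniqueness is then open.

A second open issue is the solution of the nonlinear system. Fixed-point and Newton-type iterations are studied in \cite{jj2019,l2019}. For the BJK limiter, they often fail in strongly convection-dominated cases; see \cite{jj2019} and \cite[Section~1]{jk2022}. Recent computations still report runs that do not converge within $10^6$ iterations \cite{dj2026}. To the best of our knowledge, neither a solver with polynomial running time nor an obstruction to such a solver is known.

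\subsection{Model problem}

On $\Omega \coloneqq (0,1)^2$, consider
\begin{equation}\label{eq:pde}
 -\varepsilon \Delta u + \bb\cdot\nabla u + c\,u = f \ \text{ in } \Omega
 \quad\text{and}\quad u = u_b \ \text{ on } \partial\Omega.
\end{equation}
As in \cite{jk2022}, we suppose that $\varepsilon>0$, that $\bb\in [W^{1,\infty}(\Omega)]^2$ is divergence-free, and that $0\le c\in L^\infty(\Omega)$, $f\in L^2(\Omega)$, and $u_b\in H^{1/2}(\partial\Omega)\cap C(\partial\Omega)$.

Let $\TT_n$ be the uniform triangulation obtained by cutting squares of side $h=1/n$ along the direction $(1,1)$. Its vertices are labeled by $i\in\{0,\dots,n\}^2$, and $\II$ is the set of interior vertices. The set $\NN_i$ consists of the six neighbors $i\pm(1,0)$, $i\pm(0,1)$, $i\pm(1,1)$ of $i\in\II$. With the piecewise affine hat functions $\varphi_i$, set
\[
 a_{ij} \coloneqq \varepsilon(\nabla\varphi_j,\nabla\varphi_i) + (\bb\cdot\nabla\varphi_j,\varphi_i) + (c\,\varphi_j,\varphi_i)
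 \quad\text{and}\quad f_i\coloneqq(f,\varphi_i).
\]
All results hold as well if the reaction term is replaced by its lumped version $\delta_{ij}(c,\varphi_i)$. In both cases, $A\coloneqq(a_{ij})_{i,j\in\II}$ is positive definite.

A \emph{stabilization} assigns diffusion coefficients $\beta_{ij}(U)\ge0$ to each vector $U=(u_i)$ of nodal values. The discrete problem seeks $U$ with the boundary values $u_b$ such that
\begin{equation}\label{eq:scheme}
 \Res_i(U)\coloneqq \sum_j a_{ij}u_j + \sum_{j\in\NN_i}\beta_{ij}(U)\,(u_i-u_j) - f_i = 0
 \quad\text{for all } i\in\II.
\end{equation}

\subsection{Main results}

Theorem~\ref{thm:example} answers the uniqueness question in the negative. For $-\varepsilon\Delta u+\partial_x u=0$ and four unknowns, it gives two vectors that solve \eqref{eq:scheme} for all four limiters at once. For the Kuzmin limiter and the MUAS method, it also gives examples with constant coefficients and $c=f=0$ on arbitrarily fine meshes.

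The second part of the paper shows that this is not a defect of the particular formulas. We only assume that the limiter applies full upwind diffusion at a strict local maximum and adds no diffusion where the data are monotone with a wide margin. Then \eqref{eq:scheme} can have exponentially many well-separated solutions (Theorem~\ref{thm:many}), and it is PPAD-hard to find a vector whose residual is below a fixed tolerance (Theorem~\ref{thm:ppad}). Recall that PPAD is the class of search problems for which the approximation of Brouwer fixed points and of Nash equilibria is complete \cite{p1994,dgp2009}. Hence, no solver for \eqref{eq:scheme} runs in polynomial time unless all these problems can be solved in polynomial time.

Theorems~\ref{thm:many} and~\ref{thm:ppad} hold with bounded mesh P\'eclet number and uniformly well-conditioned Galerkin matrices. They are worst-case statements, and their data vary on the scale of the mesh.

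\subsection{Outline}

Section~\ref{sec:limiters} recalls the limiters and states the axioms. Section~\ref{sec:example} contains the counterexamples with constant coefficients. Section~\ref{sec:networks} introduces networks of threshold switches, and Section~\ref{sec:simulation} shows that \eqref{eq:scheme} simulates them. Section~\ref{sec:main} derives the two general theorems. Appendix~\ref{sec:membership} proves membership in PPAD.

We write $[x]_+\coloneqq\max\{x,0\}$, and $|\cdot|$ and $\|\cdot\|_\infty$ denote the Euclidean norm and the maximum norm. In Section~\ref{sec:simulation}, the constants hidden in $\lesssim$, $\gtrsim$, and $O(\cdot)$ depend only on the depth bound $K$ of the network.

\section{Algebraic stabilization}\label{sec:limiters}

\subsection{Four standard limiters}

For an edge $\{i,j\}$ with at least one interior endpoint, set $w_{ij}\coloneqq\max\{a_{ij},0,a_{ji}\}$. We write $i\to j$ if $a_{ij}>0>a_{ji}$, which means that convection from $i$ to $j$ dominates on this edge. For $i\in\II$, fix a set $\mathcal S_i\subseteq\NN_i$ that contains every neighbor $k$ with $a_{ik}\neq0$ or $a_{ki}>0$. For a sign $\sigma\in\{+,-\}$, define
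\[
 \Sigma_i^\sigma\coloneqq\sum_{k\in\NN_i}w_{ik}\,[\sigma(u_k-u_i)]_+,\qquad
 m_i^\sigma\coloneqq\max_{k\in\mathcal S_i}\,[\sigma(u_k-u_i)]_+,\qquad
 w_i\coloneqq\sum_{k\in\NN_i}w_{ik}.
\]
The following definitions are those of \cite[Section~3]{jjk2023} and \cite[Section~2]{aj2026}, written in terms of nonnegative quantities. The first three use $R_i^\sigma\coloneqq\min\{1,Q_i^\sigma/P_i^\sigma\}$, with $R_i^\sigma\coloneqq1$ if $P_i^\sigma=0$ or $i\notin\II$. In the formulas for $\beta_{ij}$, the sign $\sigma$ is that of $u_i-u_j$. If $u_i=u_j$, the value of $\beta_{ij}$ is irrelevant and we take it to be zero.

\begin{description}
\item[Kuzmin limiter]
Let $P_i^\sigma\coloneqq\sum_{k:\,a_{ik}\ge a_{ki}}w_{ik}[\sigma(u_i-u_k)]_+$ and $Q_i^\sigma\coloneqq\Sigma_i^\sigma$. Order the endpoints of each edge such that $a_{ij}\ge a_{ji}$, with ties broken in a fixed way, and set $\beta_{ij}=\beta_{ji}\coloneqq(1-R_i^\sigma)\,w_{ij}$.

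\item[BJK limiter]
First replace $w_{ij}$ by zero if $j\notin\II$ and $a_{ij}<0$. With parameters $\gamma_i\ge1$, let $P_i^\sigma\coloneqq\Sigma_i^{-\sigma}$ and $Q_i^\sigma\coloneqq\gamma_iw_im_i^\sigma$. Set $\beta_{ij}\coloneqq(1-\min\{R_i^\sigma,R_j^{-\sigma}\})\,w_{ij}$.

\item[MUAS method]
Let $P_i^\sigma\coloneqq\sum_k[a_{ik}]_+[\sigma(u_i-u_k)]_+$ and $Q_i^\sigma\coloneqq\sum_k\max\{|a_{ik}|,a_{ki}\}[\sigma(u_k-u_i)]_+$. Set $\beta_{ij}\coloneqq\max\{(1-R_i^\sigma)a_{ij},\,0,\,(1-R_j^{-\sigma})a_{ji}\}$.

\item[MC limiter]
After elimination of the intermediate states, the definition reads
\[
 \beta_{ij}\,|u_i-u_j|\coloneqq\max\bigl\{a_{ij}|u_i-u_j|-2w_{ij}m_i^\sigma,\ 0,\ a_{ji}|u_i-u_j|-2w_{ij}m_j^{-\sigma}\bigr\}.
\]
The entry that belongs to a boundary vertex is omitted; cf.~\cite{kkj2024}.
\end{description}

\subsection{Axioms for the stabilization}

The abstract analysis uses three properties. The last two are only required for edges $i\to j$ whose endpoints have no neighbor on the boundary.

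\begin{description}
\item[(L1) bounded conservative diffusion]
It holds that $0\le\beta_{ij}=\beta_{ji}\le w_{ij}$, and the flux $\beta_{ij}(U)(u_i-u_j)$ is continuous in $U$.

\item[(L2) upwinding at maxima]
If $i\to j$ and $u_i>u_k$ for all $k\in\NN_i$, then $\beta_{ij}=w_{ij}$.

\item[(L3) no diffusion on safely monotone data]
There is a constant $0<\theta\le1$, independent of mesh and data, such that $\beta_{ij}=0$ whenever $i\to j$ and
\begin{equation}\label{eq:safe}
 0<u_i-u_j\le\theta\min\{m_i^+,m_j^-\},\qquad
 \Sigma_i^-\le\theta\,\Sigma_i^+,\qquad
 \Sigma_j^+\le\theta\,w_jm_j^-.
\end{equation}
\end{description}

Since $A$ is positive definite, (L1) implies that \eqref{eq:scheme} has a solution \cite[Theorem~1]{jk2022}. Given (L1), axiom (L2) is a special case of the standard sufficient condition for the discrete maximum principle \cite[Assumption~(A2)]{jk2022}. Axiom (L3) excludes linear upwinding. It becomes weaker as $\theta$ decreases.

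\begin{lemma}[validity of the axioms]\label{lem:axioms}
The four limiters satisfy \textup{(L1)--(L3)} with $\theta=1$. Their fluxes are Lipschitz continuous in $U$, with a constant bounded by a polynomial in $\max|a_{ij}|$ and $\max\gamma_i$.
\end{lemma}

\begin{proof}
Symmetry and the bounds in (L1) follow from the definitions. The map $(x,P,Q)\mapsto x\min\{1,Q/P\}$ is Lipschitz continuous on the convex cone $\{0\le x\le P,\ Q\ge0\}$, since its partial derivatives are bounded by one. For the first three limiters, the positive and the negative part of each flux are obtained from this map and from piecewise linear functions of $U$ by compositions, differences, and maxima. The MC flux is itself continuous and piecewise linear. This proves the Lipschitz bound.

In the situation of (L2), we have $a_{ij}=w_{ij}$, $m_i^+=0$, and $Q_i^+=0<P_i^+$. Hence, $\beta_{ij}=w_{ij}$ for all four limiters.

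Suppose \eqref{eq:safe} with $\theta=1$. The first three limiters satisfy $P_i^+\le\Sigma_i^-\le\Sigma_i^+\le Q_i^+$, so that $R_i^+=1$. For the BJK limiter, also $P_j^-=\Sigma_j^+\le Q_j^-$. For the MC limiter, $u_i-u_j\le 2m_i^+$. Together with $a_{ji}<0$, this gives $\beta_{ij}=0$ in all cases.
\end{proof}

\section{Non-uniqueness for constant coefficients}\label{sec:example}

In this section, $c=f=0$ and $\bb=\frac13(2+\delta,\,1-\delta)$ with $\delta>0$. All four limiters are positively homogeneous in the matrix, so we may multiply the matrix by $6/h$. With $\eta\coloneqq6\varepsilon/h$ and compass notation for the neighbors of $i$, its rows become
\begin{equation}\label{eq:stencil}
 (1+\delta)(u_E-u_W)+\delta\,(u_S-u_N)+(u_{NE}-u_{SW})+\eta\,(4u_i-u_E-u_W-u_N-u_S).
\end{equation}
For $\eta<\delta$, the edges $i\to j$ lead to $j=E,S,NE$ and have the weights $1+\delta-\eta$, $\delta-\eta$, and $1$. We also use \eqref{eq:stencil} in the limit cases $\eta=0$ and $\delta=0$.

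\begin{theorem}[non-uniqueness]\label{thm:example}
Let $c=f=0$. In each of the following cases and for every sufficiently small $\varepsilon>0$, there are boundary values for which \eqref{eq:scheme} has at least two solutions.
\begin{enumerate}
\item[\textup{(i)}] The mesh is $\TT_3$, $\bb=(1,0)$, and the limiter is any of the four.
\item[\textup{(ii)}] The mesh is $\TT_n$ for an arbitrary odd $n\ge3$, $\bb$ is a suitable constant vector, and the scheme uses the Kuzmin limiter or the MUAS method.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:example}\,\textup{(i)}]
Here, $\delta=1$. Consider the nodal values
\[
 \widetilde U=\begin{pmatrix}
 0&10&0&0\\ 10&\mathbf{0}&\mathbf{0}&0\\ -30&\mathbf{0}&\mathbf{-3}&-8\\ 39&-15&4&0
 \end{pmatrix}
 \quad\text{and}\quad
 U=\begin{pmatrix}
 0&10&0&0\\ 10&\mathbf{-3}&\mathbf{-1}&0\\ -30&\mathbf{2}&\mathbf{-4}&-8\\ 39&-15&4&0
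 \end{pmatrix},
\]
where the vertex $(0,0)$ is at the lower left and interior values are bold. The proof consists of three steps.

\emph{Step~1 (inactive vertices).}
Let $P_i^\sigma$ refer to the Kuzmin limiter. For $\eta=0$, we obtain
\[
\begin{array}{c|c|rrrrrr}
 & i & P_i^+ & P_i^- & \Sigma_i^+ & \Sigma_i^- & m_i^+ & m_i^-\\ \hline
 U & (1,1) & 32&0&37&101&37&32\\
   & (2,1) & 8&12&27&19&8&11\\
   & (1,2) & 0&12&51&27&13&27\\
   & (2,2) & 3&3&7&7&3&3\\ \hline
 \widetilde U & (1,1) & 21&0&39&81&39&30\\
   & (2,1) & 10&10&19&22&7&12\\
   & (1,2) & 0&0&30&30&10&30
\end{array}
\]
Every row satisfies, for both signs,
\begin{equation}\label{eq:inactive}
 P_i^\sigma<\Sigma_i^\sigma,\qquad \Sigma_i^{-\sigma}<4m_i^\sigma,\qquad P_i^\sigma<2m_i^\sigma.
\end{equation}
The first inequality gives $R_i^\sigma=1$ for the Kuzmin limiter and the MUAS method, whose quantities coincide for $\eta=0$. The second gives $R_i^\sigma=1$ for the BJK limiter, because the outgoing edges contribute $4$ to $w_i$ and the boundary modification does not increase $\Sigma_i^{-\sigma}$. Since all weights are at least one, the third shows that the MC flux vanishes on all edges $i\to j$. The inequalities are strict, so these conclusions persist under small changes of $\eta$ and of the nodal values.

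\emph{Step~2 (a solution with one diffusive edge).}
For small $\eta>0$, replace four boundary values of $\widetilde U$ by
\[
 u_{(0,0)}=39+48\eta,\qquad u_{(2,0)}=\frac{4+\eta}{1-\eta},\qquad u_{(0,2)}=u_{(1,3)}=\frac{30}{3+2\eta},
\]
and call the result $\widetilde U_\eta$. At the vertices $(1,1)$, $(2,1)$, $(1,2)$, $(2,2)$, the expression \eqref{eq:stencil} takes the values $0$, $3(1-\eta)$, $0$, $-3(1-\eta)$. The vertex $(2,2)$ has the same value as all of its neighbors except $(2,1)$, which is lower by $3$. Thus, all four limiters give $\beta=1-\eta$ on the edge $(2,2)\to(2,1)$. By Step~1, all other fluxes vanish. Hence, $\widetilde U_\eta$ solves \eqref{eq:scheme}.

\emph{Step~3 (the Galerkin solution).}
For $\eta=0$, the expression \eqref{eq:stencil} vanishes for $U$ at all interior vertices, and $A$ is skew-symmetric with determinant $9$. Therefore, the Galerkin solution $U_\eta$ with the boundary values of Step~2 tends to $U$ as $\eta\to0$. By Step~1, all of its fluxes vanish for small $\eta$. Thus, $U_\eta\neq\widetilde U_\eta$ is a second solution of \eqref{eq:scheme}.
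\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}\,\textup{(ii)}]
Fix $i\coloneqq(1,n-2)$. Compass indices now refer to the neighbors of this vertex. The proof again consists of three steps.

\emph{Step~1 (response to a flux on one edge).}
For $\delta=\eta=0$, the row of the vertex $(p,q)$ reads
\[
 u_{(p+1,q)}+u_{(p+1,q+1)}-u_{(p-1,q)}-u_{(p-1,q-1)}.
\]
Given the boundary values, the rows with $p=1,3,\dots,n-2$ successively determine the mesh columns $2,4,\dots,n-1$. Likewise, the rows with $p=n-1,n-3,\dots,2$ determine the columns $n-2,n-4,\dots,1$. Hence, $A$ is invertible for small $\delta,\eta\ge0$.

Let $d$ have zero boundary values and satisfy $(Ad)_i=1$, $(Ad)_{NE}=-1$, and $(Ad)_k=0$ otherwise. For $\delta=\eta=0$, the recursion gives $d_N=1$. For $\eta=0$ and small $\delta>0$, skew-symmetry yields $d_i-d_{NE}=d\cdot Ad=0$. The row of $N=(1,n-1)$ reads $(1+\delta)d_{NE}+\delta d_i=0$. Thus, $d_i=d_{NE}=0$, and the row of $i$ gives $(1+\delta)d_E+\delta d_S=1+\delta d_N$. Consequently, the linear functional
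\[
 \phi(U)\coloneqq(u_i-u_{NE})-(1+\delta-\eta)(u_E-u_i)-(\delta-\eta)(u_S-u_i)-(u_{SW}-u_i)
\]
satisfies $\phi(d)=-1-\delta d_N$ for $\eta=0$. If first $\delta>0$ and then $\eta>0$ are chosen small enough, we get
\begin{equation}\label{eq:gain}
 \phi(d)<-1.
\end{equation}

\emph{Step~2 (a state with a single critical vertex).}
Let $\zeta>0$ be small. With $s\coloneqq2q-p-(2n-5)$, define $U^\tau$ by
\[
 u^\tau_{(p,q)}\coloneqq-s-(1+\tau)[s]_+-
 \begin{cases}(-1)^q\zeta&\text{if } p=3,\\0&\text{otherwise.}\end{cases}
\]
For $\delta=\eta=0$, this is a Galerkin solution with $\phi(U^\tau)=\tau$. If also $\tau=\zeta=0$, then $P_k^\sigma<Q_k^\sigma$ for all $k\in\II$ and both signs, except that $P_k^+=Q_k^+=2$ where $s=0$. The interior vertices with $s=0$ are $i$ and, if $n>3$, the vertex $(3,n-1)$. A small $\zeta>0$ makes the inequality strict at $(3,n-1)$ and does not affect $i$. We fix such a $\zeta$.

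By continuity, there is an open neighborhood $\mathcal O$ of $U^0$ on which, for all small $0<\eta<\delta$, every factor $R_k^\sigma$ other than $R_i^+$ equals one. We may also assume that, on $\mathcal O$, the neighbors $E,S,SW$ are higher than $i$ and the neighbors $W,N,NE$ are lower. Then $P_i^+=u_i-u_{NE}$ and $P_i^+-Q_i^+=\phi(U)$ for both limiters. Hence, the only flux that can be nonzero on $\mathcal O$ is
\begin{equation}\label{eq:oneflux}
 \beta_{i,NE}(U)\,(u_i-u_{NE})=[\phi(U)]_+.
\end{equation}

\emph{Step~3 (two solutions).}
Fix $\tau_0>0$ with $U^\tau\in\mathcal O$ for $|\tau|\le\tau_0$. Let $U(\tau)$ be the Galerkin solution for $\delta,\eta>0$ with the boundary values of $U^\tau$. Choose $\delta$ and then $\eta$ so small that \eqref{eq:gain} holds, $U(\tau)\in\mathcal O$ for $|\tau|\le\tau_0$, and $\phi(U(\tau))$ changes sign on this interval.

Take $U=U(\tau)$ with $\phi(U)<0$. By \eqref{eq:oneflux}, it solves \eqref{eq:scheme}. Set $\lambda\coloneqq\phi(U)/(1+\phi(d))>0$. If $\phi(U)$ is close enough to zero, then $U-\lambda d\in\mathcal O$. Since $\phi(U-\lambda d)=\lambda$, the flux \eqref{eq:oneflux} cancels $-\lambda Ad$. Thus, $U-\lambda d$ is a second solution.
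\end{proof}

\section{Switching networks}\label{sec:networks}

This section provides the combinatorial problem that the finite element scheme will simulate. It is a planar relative of the threshold games from \cite{pp2021}.

\subsection{Networks and their states}

A \emph{network} is a finite directed graph of total degree at most three with two kinds of nodes. A \emph{switch} has one predecessor, one successor, and a threshold $t\in[0,2]$. A \emph{mean} has one or two predecessors. Every directed cycle must contain a switch.

Set $\mu\coloneqq1/64$. A \emph{state} assigns a value in $[0,1]$ to each node such that every mean carries the arithmetic mean of its predecessors, and the value $\xi$ of a switch whose predecessor has the value $x$ satisfies
\begin{equation}\label{eq:switch}
 x\le t-\mu\ \Longrightarrow\ \xi=1
 \qquad\text{and}\qquad
 x\ge t+\mu\ \Longrightarrow\ \xi=0.
\end{equation}
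The state is \emph{stable} if $|x-t|\ge\mu$ at every switch. Note that arbitrary values in $[0,1]$ at the switches determine unique values in $[0,1]$ at the means.

In a \emph{grid network with depth bound $K$}, the means are distinct points of $\mathbb Z^2$, called \emph{wire vertices}, and each switch occupies four points $z+\{0,1,2,3\}\times\{0\}$. Moreover, we require:
\begin{description}
\item[(G1) isolated switches] The predecessor of the switch at $z$ is the wire vertex $z+(-1,0)$, and its successor is the wire vertex $z+(4,0)$. The boxes $z+[-1,4]\times[-3,3]$ are pairwise disjoint and contain no further wire vertices.
\item[(G2) separated wires] Two wire vertices have Euclidean distance one if and only if they are joined by an arc.
\item[(G3) junctions] If a wire vertex has two predecessors, then both are wire vertices with exactly one successor.
\item[(G4) bounded depth] Every directed path of wire vertices has at most $K-2$ vertices.
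\end{description}

Every fixed planar network can be turned into a grid network. To see this, draw its arcs as axis-parallel polygons that traverse each switch from left to right, scale the drawing by a large integer, and declare all lattice points on the arcs to be means. Subdividing an arc by means does not change the states.

\subsection{Hardness of finding a state}

An instance of \textsc{Pure-Circuit} consists of finitely many variables and gates, where each variable is the output of exactly one gate. A solution assigns a value in $\{0,1,\bot\}$ to each variable, subject to two kinds of constraints. A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$. A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$, and both outputs equal the input if the input lies in $\{0,1\}$. Finding a solution is PPAD-complete \cite[Theorem~2.1]{dfhm2024}.

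\begin{lemma}[reduction to grid networks]\label{lem:network}
There is an absolute constant $K$ and a polynomial-time algorithm that maps each instance of \textsc{Pure-Circuit} to a grid network with depth bound $K$. The network lies in a square of polynomial side length, takes its thresholds from a fixed finite set of rationals, and has one marked switch per variable. If the marked values of some state are known up to an error $1/16$, then a solution of the instance is obtained by assigning $0$ to approximations $\le1/16$, $1$ to approximations $\ge15/16$, and $\bot$ to the others.
\end{lemma}

\begin{proof}
We call a value \emph{low} if it is at most $1/8$ and \emph{high} if it is at least $7/8$. The proof consists of three steps.

\emph{Step~1 (gates).}
Write $N_t(x)$ for the value of a switch with threshold $t$ and input $x$. Let $C_t(x)\coloneqq N_{1/2}(N_t(x))$. Then $C_t(x)=0$ for $x\le t-\mu$ and $C_t(x)=1$ for $x\ge t+\mu$.

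The \emph{copy gadget} $C_{1/2}$ maps low values to $0$ and high values to $1$. The \emph{NOR gadget} $N_{1/4}((x+y)/2)$ returns $1$ if both inputs are low, and $0$ if one input is high. The \emph{PURIFY gadget} $(C_{1/3}(x),C_{2/3}(x))$ returns $(0,0)$ for low $x$ and $(1,1)$ for high $x$. For every $x$, at least one of its outputs lies in $\{0,1\}$. All three gadgets are planar.

\emph{Step~2 (crossings).}
We use the familiar device of adding two signals and subtracting one of them. As in \cite{dgp2009}, averaging limits the effect of an undetermined comparison. Let $\widehat x$ be the average of four switches with common input $x$ and thresholds $1/4$, $3/4$, $2$, $2$. Two binary trees of means realize this in the plane. By \eqref{eq:switch},
\[
 |x+2\widehat x-2|=\bigl|x+\tfrac12N_{1/4}(x)+\tfrac12N_{3/4}(x)-1\bigr|\le\tfrac14+\mu
 \quad\text{for all } x\in[0,1].
\]
Given two inputs $x,y$, let $y'$ be the mean of $\widehat x$ and $(x+y)/2$. Then $|y'-(2+y)/4|\le17/256$. Thus, $y'\le153/256<5/8-\mu$ for low $y$, and $y'\ge167/256>5/8+\mu$ for high $y$. Hence, $C_{5/8}(y')$ acts as a copy gadget for $y$, whatever the value of $x$.

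Define $x'$ in the same way from $(x+y)/2$ and $\widehat y$. Placing the branches $\widehat x$, $(x+y)/2$, $\widehat y$ side by side gives a planar gadget in which $x$ enters on the left and leaves on the right, and vice versa for $y$.

\emph{Step~3 (layout).}
Connect each gate output of the instance to the inputs that use it by a binary tree of forks. An unused output leads to a dead end. The resulting graph has degree at most three. Draw it in a grid of polynomial size such that arcs are lattice paths that meet only at common endpoints or in transversal crossings. For instance, place the nodes far apart on the diagonal and route each arc through rows and columns of its own.

Replace each grid point by a square tile with ports at the midpoints of its sides. Gates receive their gadgets, forks a PURIFY gadget, crossings the gadget from Step~2, and all remaining points of arcs a copy gadget. Only finitely many kinds of tiles occur, so we may fix grid drawings of a common size for them. Each output port is fed by a switch of its own tile. Hence, a directed path of wire vertices meets at most two tiles, and (G4) holds with an absolute constant.

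Mark the switches that produce the gate outputs. If a variable is assigned $0$ or $1$, then its marked value is low or high, respectively, and so is the value that arrives at each of its uses. Conversely, a marked value in $\{0,1\}$ is assigned to its variable. By Step~1, all gate constraints hold.
\end{proof}

\section{Simulation of networks by the stabilized scheme}\label{sec:simulation}

Throughout this section, fix $0<\theta\le1$ and a grid network with depth bound $K$ whose wire vertices and boxes lie in $[2,n-2]^2$. Let $\varepsilon=1$ and $u_b=0$.

Along the wires, there is no convection. Signals are transmitted by the physical diffusion and are strongly damped by the reaction term, so that they effectively travel in one direction only. In a switch, the damped signal decides whether a certain vertex is a local maximum. The limiter then turns a large flux on or off, which restores the amplitude.

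\subsection{Construction of the data}

Let $M$ be a large integer, to be chosen in terms of $\theta$ and $K$ only. Set
\[
 \kappa\coloneqq M^{-K-1},\qquad S\coloneqq M^{K+2},\qquad W\coloneqq M^{2K+5},\qquad \rho\coloneqq M^{-3K-6},
\]
and note that
\begin{equation}\label{eq:parameters}
 S\kappa=M,\qquad W\kappa=SM^2,\qquad W\rho=\kappa.
\end{equation}
In coordinates relative to the position $z$ of a switch, name the vertices
\begin{gather*}
 \vP=(-1,0),\quad \vG=(0,0),\quad \vV=(1,0),\quad \vD=(2,0),\quad \vY=(3,0),\\
 \vF=(0,1),\quad \vZ=(3,-1).
\end{gather*}
We regard $\vP$ as the predecessor of $\vG$, and $\vY$ as the predecessor of $(4,0)$.

\emph{Flows.}
Each switch carries two closed loops. The first has strength $W$ and runs counterclockwise around the boundary of $[0,2]^2$. It passes through $\vF,\vG,\vV,\vD,(2,1)$ in this order. The second has strength $S$ and runs through $\vD,\vY,\vZ,(2,-1),\vD$. If a loop passes from $i$ to the next vertex $j$, let $s_{ij}=-s_{ji}$ be its strength. Otherwise, let $s_{ij}\coloneqq0$.

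\emph{Reference values.}
Near each switch, define the vector $\overline U=(\overline u_i)$ by the table
\begin{equation}\label{eq:reference}
\begin{array}{r|cccc}
 2 & M & 0 & 0 & 0\\
 1 & 1 & -M^2 & -\kappa & -M^2\\
 0 & 0 & 0 & -\kappa & -1\\
 -1 & -M^2 & -M^2 & M & -1\\
 -2 & 0 & 0 & 0 & -M^2\\ \hline
 & 0 & 1 & 2 & 3
\end{array}
\end{equation}
whose margins show the relative coordinates. Set $\overline u_i\coloneqq0$ elsewhere.

\emph{Amplitudes.}
Give $\vY$ the depth $\ell=1$ and $\vG$ the depth $\ell=K$. For a wire vertex, let $\ell-1$ be the largest number of vertices on a directed path of wire vertices that ends there. Then, simultaneously for all wire vertices $i$ with two predecessors, raise the depth of both predecessors to $\ell(i)-1$. By (G3)--(G4), the predecessors of any wire vertex, and of $\vG$, have a common depth that is smaller than the depth of this vertex. Set $\alpha_i\coloneqq M^{-\ell(i)}$.

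\emph{Reaction weights.}
If $i$ is a wire vertex or $i=\vG$, let $\nu_i\in\{1,2\}$ be its number of predecessors and $p$ one of them, and set $c_i\coloneqq\nu_i\alpha_p/\alpha_i\ge M$. Further, set $c_\vY\coloneqq M$ and $c_\vD\coloneqq MW$. All other interior vertices, including $\vV$, $\vF$, and $\vZ$, are called \emph{pinned} and receive $c_i\coloneqq WM^3/\rho$.

Finally, let $\tau_\vG\coloneqq t\alpha_\vP$ for a switch with threshold $t$, and $\tau_i\coloneqq0$ at all other vertices. The ideal matrix and load are
\[
 a_{ij}^0\coloneqq\begin{cases}4+c_i&\text{if } i=j,\\ s_{ij}-1&\text{if } |i-j|=1,\\0&\text{otherwise,}\end{cases}
 \qquad\text{and}\qquad
 f_i^0\coloneqq\sum_ja_{ij}^0\overline u_j-\tau_i.
\]

\begin{lemma}[realization by admissible data]\label{lem:data}
There are a divergence-free $\bb\in[W^{1,\infty}(\Omega)]^2$ and piecewise constant functions $c\ge0$ and $f$ such that $|a_{ij}-a_{ij}^0|\le\rho$ whenever $i\in\II$ or $j\in\II$, and $|f_i-f_i^0|\le\rho$ for $i\in\II$. The quantity $h\|\bb\|_{L^\infty}+h^2\|c\|_{L^\infty}+h^2\|f\|_{L^\infty}$ is bounded in terms of $M$ and $K$.
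\end{lemma}

\begin{proof}
The diffusion term yields the five-point stencil. For the convection term, prescribe $\psi_T\coloneqq2W$ on the triangles enclosed by a first loop, $\psi_T\coloneqq-2S$ on those enclosed by a second loop, and $\psi_T\coloneqq0$ on all others. With the barycentric coordinates of $T$, let $\psi|_T\coloneqq2520\,\psi_T(\lambda_1\lambda_2\lambda_3)^2$. Then $\psi$ is a piecewise polynomial $C^1$ function with mean value $\psi_T$ on $T$. The field $\bb\coloneqq(\partial_y\psi,-\partial_x\psi)$ is Lipschitz continuous and divergence-free. Integration by parts gives
\[
 (\bb\cdot\nabla\varphi_j,\varphi_i)=\int_\Omega\psi\,\det(\nabla\varphi_i,\nabla\varphi_j)\,dx.
\]
This vanishes for $i=j$. For an edge, it equals $(\psi_T-\psi_{T'})/2=s_{ij}$, where $T$ and $T'$ lie to the left and to the right of the segment from $i$ to $j$.

Let $\chi_k$ be the indicator function of the square of side $2rh$ centered at the vertex $k$, normalized to integral one, where $0<r\le1/2$. Set $c\coloneqq\sum_{k\in\II}c_k\chi_k$ and $f\coloneqq\sum_{k\in\II}f_k^0\chi_k$. On the support of $\chi_k$, we have $|\varphi_i-\delta_{ik}|\le2r$, and $\varphi_i$ vanishes there unless $i=k$ or $i\in\NN_k$. Hence, with or without lumping, all errors are bounded by $28\,r\max_k\{c_k,|f_k^0|\}$. A small rational $r$ depending only on $M$ and $K$ completes the proof.
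\end{proof}

For these data, an edge of a loop satisfies $i\to j$ in the direction of the loop, and $w_{ij}=|s_{ij}|+O(1)$. All other edges have $w_{ij}\le\rho$. Moreover, $\mathcal S_i$ contains all horizontal and vertical neighbors of $i$.

\subsection{Analysis of approximate solutions}

The next lemma makes no assumption on the edges $\vV\to\vD$ beyond the bounds from (L1). This will also allow us to construct solutions.

\begin{lemma}[signal propagation]\label{lem:signal}
The following holds if $M$ is sufficiently large in terms of $\theta$ and $K$. Let the stabilization satisfy \textup{(L1)}, and let it satisfy \textup{(L3)} on all edges except possibly the edges $\vV\to\vD$. Let $U$ have zero boundary values and $\|\Res(U)\|_\infty\le\rho$. Assign to each switch the value $\xi\coloneqq\beta_{\vV\vD}(U)/w_{\vV\vD}\in[0,1]$, and let $x_i$ be the resulting values of the means. Then $\|U-\overline U\|_\infty\le3$, and every switch has the following properties:
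\begin{enumerate}
\item[\textup{(i)}] $|M(u_\vY+1)-\xi|\le1/16$.
\item[\textup{(ii)}] If $x_\vP\le t-\mu$, then $u_\vV>u_k$ for all $k\in\NN_\vV$.
\item[\textup{(iii)}] If $x_\vP\ge t+\mu$, then \eqref{eq:safe} holds on the edge $\vV\to\vD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $e\coloneqq U-\overline U$ and $B\coloneqq\|e\|_\infty$. Lemma~\ref{lem:data}, (L1), and $\|\overline U\|_\infty\le M^2$ show for all $i\in\II$ that
\begin{equation}\label{eq:error}
 (4+c_i)e_i-\sum_{|k-i|=1}e_k+\sum_ks_{ik}e_k+\sum_{k:\,s_{ik}\neq0}\beta_{ik}(u_i-u_k)+\tau_i=O\bigl(\rho(M^2+B)\bigr).
\end{equation}
For $i\in\{\vG,\vY\}$, let $i^+\to i\to i^-$ denote the path $\vF\to\vG\to\vV$ or $\vD\to\vY\to\vZ$, respectively. At these vertices, we write \eqref{eq:error} as
\begin{equation}\label{eq:relay}
 (4+c_i)e_i+J_i=r_i
 \quad\text{with}\quad
 J_i\coloneqq\beta_{ii^+}(u_i-u_{i^+})+\beta_{ii^-}(u_i-u_{i^-}).
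\end{equation}
The proof consists of five steps.

\emph{Step~1 (a~priori bounds).}
At a pinned vertex, \eqref{eq:error} gives $c_i|e_i|\lesssim W(M^2+B)$, and thus $|e_i|\lesssim\rho(1+B)/M$. At a wire vertex, it gives $|e_i|\lesssim(1+B)/M$. The neighbors of $\vD$ on the first loop are pinned and have the reference values $0$ and $-\kappa$. Hence,
\[
 MW|e_\vD|\lesssim W|e_\vD|+W\kappa+S(M+B).
\]
By \eqref{eq:parameters}, this yields $S|e_\vD|\lesssim1+B$. These bounds imply $|r_i|\lesssim1+B$ in \eqref{eq:relay}.

For large $M$, all vertices other than those of type $\vG$ and $\vY$ thus satisfy $|e_k|\le(1+B)/10$. Suppose that $B>3$. Then $|e_i|=B$ for some $i\in\{\vG,\vY\}$. Since $|\overline u_i-\overline u_{i^\pm}|\le1$, both differences $u_i-u_{i^\pm}$ have the sign of $e_i$. So \eqref{eq:relay} gives $MB\lesssim1+B$, which is impossible for large $M$. We conclude that $B\le3$ and
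\begin{equation}\label{eq:apriori}
 |e_i|\le\rho\ \text{ at pinned vertices},\qquad
 |e_i|\lesssim1/M\ \text{ at wire vertices},\qquad
 |e_\vD|\lesssim\kappa/M.
\end{equation}

\emph{Step~2 (amplification).}
Insert \eqref{eq:apriori} into \eqref{eq:error} for $i=\vD$. The edge to $\vV$ contributes the flux $-\xi W\kappa+O(W\kappa/M)$. The second loop contributes $O(SM)=O(W\kappa/M)$. All remaining terms except $c_\vD e_\vD$ are $O(W\kappa/M)$ as well. Hence, $MWe_\vD=W\kappa\,(\xi+O(1/M))$, that is, $Se_\vD=\xi+O(1/M)$. The convection terms at $\vY$ and $\vG$ are $S(e_\vZ-e_\vD)$ and $W(e_\vV-e_\vF)$. Therefore,
\begin{equation}\label{eq:rhs}
 r_\vY=\xi+O(1/M)\qquad\text{and}\qquad r_\vG=e_\vP-t\alpha_\vP+O(\kappa).
\end{equation}

\emph{Step~3 (edges without diffusion).}
The table below lists the quantities from \eqref{eq:safe}, up to constant factors, for five edges under the stated hypotheses. In each pair, the first entry is an upper bound and the second is a lower bound. The entries are read off from \eqref{eq:reference} and \eqref{eq:apriori}. Edges outside the loops contribute only $O(\rho M^2)$ to the sums.
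\[
\begin{array}{c|c|cc|cc|cc}
 i\to j & \text{hypothesis} & u_i-u_j & \min\{m_i^+,m_j^-\} & \Sigma_i^- & \Sigma_i^+ & \Sigma_j^+ & w_jm_j^-\\ \hline
 \vF\to\vG & u_\vV\le u_\vG<u_\vF & 1 & M & W & WM & W & WM^2\\
 \vD\to\vY & u_\vZ\le u_\vY<u_\vD & 1 & M & SM & SM^2 & S & SM^2\\
 \vG\to\vV & 0<u_\vG-u_\vV\lesssim1/M & 1/M & 1 & W/M & W & W/M & WM^2\\
 \vY\to\vZ & 0<u_\vY-u_\vZ\lesssim1/M & 1/M & 1 & S/M & S & SM & SM^2\\
 \vV\to\vD & u_\vG-u_\vV\gtrsim M\kappa & \kappa & M\kappa & W\kappa & WM\kappa & W\kappa & W
\end{array}
\]
The second row uses $\Sigma_\vD^-\lesssim S+W\kappa/M$ and $\Sigma_\vD^+\gtrsim W\kappa=SM^2$. The last row uses $m_\vD^-\ge u_\vD-u_\vY\gtrsim1$, which follows from \eqref{eq:output} below; this row is not needed before Step~5. In every pair, the quotient is $O(1/M)$. For large $M$, each hypothesis therefore implies \eqref{eq:safe} on its edge.

Let $i\in\{\vG,\vY\}$, and suppose first that $u_i\ge u_{i^-}$. The second term of $J_i$ is then nonnegative. So is the first, since either $u_i\ge u_{i^+}$, or $\beta_{ii^+}=0$ by the first two rows and (L3). Thus, \eqref{eq:relay} gives $e_i\le r_i/(4+c_i)\lesssim1/M$. Since $\overline u_i=\overline u_{i^-}$, it follows that $u_i<u_{i^+}$ and $0\le u_i-u_{i^-}\lesssim1/M$. By the first four rows, $J_i=0$. If instead $u_i<u_{i^-}$, then also $u_i<u_{i^+}$ and $J_i\le0$. With $q_i\coloneqq r_i/(4+c_i)$, we have shown the alternative
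\begin{equation}\label{eq:alternative}
 \bigl(u_i\ge u_{i^-}\ \text{ and }\ e_i=q_i\bigr)
 \qquad\text{or}\qquad
 \bigl(u_i<u_{i^-}\ \text{ and }\ q_i\le e_i\le\rho\bigr).
\end{equation}
For $i=\vY$, both cases together with \eqref{eq:rhs} and $\xi\ge0$ yield
\begin{equation}\label{eq:output}
 Me_\vY=\xi+O(1/M).
\end{equation}
This proves (i).

\emph{Step~4 (wires).}
Let $y_i\coloneqq e_i/\alpha_i$ at the wire vertices and at all $\vG$ and $\vY$, and set $X\coloneqq\max|y_i|$. By (G1)--(G2), the horizontal and vertical neighbors of a wire vertex $i$ are its predecessors, its successors, or pinned. Successors have amplitude at most $\alpha_i/M$. Dividing \eqref{eq:error} by $c_i\alpha_i=\nu_i\alpha_p$ hence gives
\[
 y_i=\frac1{\nu_i}\sum_{p\text{ predecessor of }i}y_p+O\bigl((1+X)/M\bigr).
\]
By \eqref{eq:output} and induction over at most $K$ depths, $|y_i-x_i|\lesssim(1+X)/M$ at all wire vertices. Moreover, \eqref{eq:rhs} shows that
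\begin{equation}\label{eq:gate}
 \frac{q_\vG}{\alpha_\vG}=\frac{c_\vG}{4+c_\vG}\,\bigl(y_\vP-t+O(1/M)\bigr).
\end{equation}
Together with \eqref{eq:alternative}, this gives $|y_\vG|\le|y_\vP|+3$. Thus, $X\le4+O((1+X)/M)$, and so $X\le5$ for large $M$. In particular, $y_\vP=x_\vP+O(1/M)$.

\emph{Step~5 (switching).}
Recall that $\alpha_\vG=M\kappa$. If $x_\vP\le t-\mu$, then \eqref{eq:gate} gives $q_\vG\le-\mu M\kappa/2<-\rho\le e_\vV$. This excludes the first case of \eqref{eq:alternative}, so $u_\vG<u_\vV$. The other neighbors of $\vV$ are $\vD$, $(2,1)$, $(1,1)$, $(1,-1)$, and $(0,-1)$. By \eqref{eq:reference} and \eqref{eq:apriori}, their values are at most $-\kappa/2<u_\vV$. This proves (ii).

If $x_\vP\ge t+\mu$, then $e_\vG\ge q_\vG\ge\mu M\kappa/2$. Hence, $u_\vG-u_\vV\gtrsim M\kappa$, and the last row of the table proves (iii).
\end{proof}

\begin{proposition}[solutions and states]\label{prop:simulation}
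Suppose \textup{(L1)--(L3)}, and let $M$ be as in Lemma~\ref{lem:signal}.
\begin{enumerate}
\item[\textup{(i)}] For every $U$ with zero boundary values and $\|\Res(U)\|_\infty\le\rho$, there is a state of the network whose switch values differ from the numbers $M(u_\vY+1)$ by at most $1/16$.
\item[\textup{(ii)}] Every stable state arises in this way from an exact solution of \eqref{eq:scheme}.
\end{enumerate}
\end{proposition}

\begin{proof}
By (L2), (L3), and Lemma~\ref{lem:signal}(ii)--(iii), the values $\xi$ satisfy \eqref{eq:switch}. With Lemma~\ref{lem:signal}(i), this proves (i).

Given a stable state with switch values $\xi$, modify the stabilization by freezing $\beta_{\vV\vD}=\beta_{\vD\vV}\coloneqq\xi\,w_{\vV\vD}$ in each switch. The modified stabilization satisfies (L1), so the modified problem has a solution $U$. Lemma~\ref{lem:signal} applies to it. Since the state is stable, each switch falls under case (ii) of the lemma with $\xi=1$, or under case (iii) with $\xi=0$. By (L2) and (L3), the original stabilization takes exactly the frozen values at $U$. Hence, $U$ solves \eqref{eq:scheme}.
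\end{proof}

\section{Number of solutions and computational complexity}\label{sec:main}

We call data on $\TT_n$ \emph{$C$-bounded} if $\varepsilon=1$, $u_b=0$,
\[
 h\|\bb\|_{L^\infty}+h^2\|c\|_{L^\infty}+h^2\|f\|_{L^\infty}\le C,
\]
all $a_{ij}$ and $f_i$ are rationals of bit length at most $C$, and
\begin{equation}\label{eq:conditioning}
 |V|^2\le V\cdot AV\quad\text{and}\quad|AV|\le C|V|\quad\text{for all } V\in\mathbb R^{\II}.
\end{equation}
If the thresholds come from a fixed finite set of rationals, then the data of Lemma~\ref{lem:data} are $C$-bounded with $C$ independent of $n$ and of the size of the network. Indeed, the assembled entries are rational, do not depend on $h$, and take only finitely many values. The lower bound in \eqref{eq:conditioning} follows from $c_i\ge M$ and the skew-symmetry of $(s_{ij})$.

\begin{theorem}[exponentially many solutions]\label{thm:many}
For every $0<\theta\le1$, there are $C>0$ and $n_0\in\mathbb N$ with the following property. For every $n\ge n_0$, there are $C$-bounded data on $\TT_n$ such that, for every stabilization with \textup{(L1)--(L3)}, the problem \eqref{eq:scheme} has at least
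\[
 2^{\lfloor n/n_0\rfloor^2}
\]
solutions. They satisfy $\|U\|_\infty\le C$ and have mutual distances $\|U-U'\|_\infty\ge1/C$.
\end{theorem}

\begin{proof}
A directed cycle of two switches with threshold $1/2$ has the stable states $(0,1)$ and $(1,0)$. Fix a grid drawing of it whose wires and boxes lie in $[2,n_0-2]^2$. Place $\lfloor n/n_0\rfloor^2$ translated copies in $[0,n]^2$. The resulting network has $2^{\lfloor n/n_0\rfloor^2}$ stable states, and its depth bound does not depend on $n$. Proposition~\ref{prop:simulation}(ii) provides one solution for each of these states. Any two of the solutions differ by at least $7/(8M)$ at some vertex $\vY$. By Lemma~\ref{lem:signal}, all of them are bounded by $M^2+3$.
\end{proof}

For a given limiter, consider the following search problem \textsc{Flux-Correction}. The input consists of a mesh $\TT_n$, rational numbers $a_{ij}$ on its stencil such that $A$ is positive definite, rational loads $f_i$ and boundary values, and a rational tolerance $\mathrm{tol}>0$. For the BJK limiter, it also contains rational parameters $\gamma_i\ge1$. The task is to find a rational vector $U$ with the given boundary values and $\|\Res(U)\|_\infty\le\mathrm{tol}$.

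\begin{theorem}[computational complexity]\label{thm:ppad}
For every $0<\theta\le1$, there are constants $C,\rho>0$ such that, for every stabilization with \textup{(L1)--(L3)}, it is \textup{PPAD}-hard to find $U$ with zero boundary values and $\|\Res(U)\|_\infty\le\rho$ for $C$-bounded data. For the Kuzmin limiter, the BJK limiter, the MUAS method, and the MC limiter, \textsc{Flux-Correction} is \textup{PPAD}-complete.
\end{theorem}

\begin{proof}
Given an instance of \textsc{Pure-Circuit}, construct the grid network of Lemma~\ref{lem:network} and translate it into $[2,n-2]^2$, where $n$ is polynomial in the size of the instance. Since $K$ is an absolute constant, $M$ and $\rho$ depend only on $\theta$. The data of Lemma~\ref{lem:data} are $C$-bounded and are assembled in polynomial time. Let $U$ have zero boundary values and $\|\Res(U)\|_\infty\le\rho$. By Proposition~\ref{prop:simulation}(i), the numbers $M(u_\vY+1)$ approximate the switch values of a state up to $1/16$. Lemma~\ref{lem:network} turns them into a solution of the instance. This proves hardness.

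By Lemma~\ref{lem:axioms}, the hardness result applies to the four limiters. Membership in PPAD follows from standard arguments, which are given in Appendix~\ref{sec:membership}.
\end{proof}

\begin{remark}
(i) The difficulty comes from the limiter alone. By \eqref{eq:conditioning}, a Richardson iteration solves the Galerkin system for $C$-bounded data to any fixed residual tolerance in $O(n^2\log n)$ arithmetic operations. The same holds for each linear system obtained by freezing the coefficients $\beta_{ij}$.

(ii) Theorem~\ref{thm:ppad} applies to every algorithm, including damped fixed-point iterations, Newton-type methods, and Anderson acceleration. Independently of any complexity assumption, Theorems~\ref{thm:example} and~\ref{thm:many} show that the operator $\Res$ is in general not strictly monotone. They also show that an iteration that fixes all solutions of \eqref{eq:scheme} cannot be a contraction for all data, in any metric.

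(iii) The constants in Theorems~\ref{thm:many} and~\ref{thm:ppad} are very large, and we have not tried to optimize them. These theorems make no claim about fixed data in the limit $h\to0$. Nor do we claim (L3) for stabilizations based on smoothness indicators, such as the one in \cite{bbk2017}.
\end{remark}

{\footnotesize
\begin{thebibliography}{DFHM24}

\bibitem[AJ26]{aj2026}
N.~Ahmed and A.~Jha.
Adaptive finite elements with algebraic stabilization for convection-dominated transport.
arXiv:2602.14504, 2026.

\bibitem[BB73]{bb1973}
J.~P. Boris and D.~L. Book.
Flux-corrected transport. I. SHASTA, a fluid transport algorithm that works.
\emph{J. Comput. Phys.} 11 (1973), 38--69.

\bibitem[BBK17]{bbk2017}
G.~R. Barrenechea, E.~Burman, and F.~Karakatsani.
Edge-based nonlinear diffusion for finite element approximations of convection--diffusion equations and its relation to algebraic flux-correction schemes.
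\emph{Numer. Math.} 135 (2017), 521--545.

\bibitem[BJK15]{bjk2015}
G.~R. Barrenechea, V.~John, and P.~Knobloch.
Some analytical results for an algebraic flux correction scheme for a steady convection--diffusion equation in one dimension.
\emph{IMA J. Numer. Anal.} 35 (2015), 1729--1756.

\bibitem[BJK16]{bjk2016}
G.~R. Barrenechea, V.~John, and P.~Knobloch.
Analysis of algebraic flux correction schemes.
\emph{SIAM J. Numer. Anal.} 54 (2016), 2427--2451.

\bibitem[BJK17]{bjk2017}
G.~R. Barrenechea, V.~John, and P.~Knobloch.
An algebraic flux correction scheme satisfying the discrete maximum principle and linearity preservation on general meshes.
\emph{Math. Models Methods Appl. Sci.} 27 (2017), 525--548.

\bibitem[BJK24]{bjk2024}
G.~R. Barrenechea, V.~John, and P.~Knobloch.
Finite element methods respecting the discrete maximum principle for convection-diffusion equations.
\emph{SIAM Rev.} 66 (2024), 3--88.

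\bibitem[DFHM24]{dfhm2024}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: tight inapproximability for PPAD.
\emph{J. ACM} 71 (2024). arXiv:2209.15149.

\bibitem[DGP09]{dgp2009}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM J. Comput.} 39 (2009), 195--259.

\bibitem[DJ26]{dj2026}
S.~S. Dash and A.~Jha.
Bilinearity preserving algebraic flux correction.
arXiv:2609.16830, 2026.

\bibitem[EY10]{ey2010}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM J. Comput.} 39 (2010), 2531--2597.

\bibitem[JJ19]{jj2019}
A.~Jha and V.~John.
A study of solvers for nonlinear AFC discretizations of convection--diffusion equations.
\emph{Comput. Math. Appl.} 78 (2019), 3117--3138.

\bibitem[JJK23]{jjk2023}
A.~Jha, V.~John, and P.~Knobloch.
Adaptive grids in the context of algebraic stabilizations for convection-diffusion-reaction equations.
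\emph{SIAM J. Sci. Comput.} 45 (2023). arXiv:2007.08405.

\bibitem[JK22]{jk2022}
V.~John and P.~Knobloch.
On algebraically stabilized schemes for convection--diffusion--reaction problems.
\emph{Numer. Math.} 152 (2022), 553--585. arXiv:2111.08697.

\bibitem[KKJ24]{kkj2024}
P.~Knobloch, D.~Kuzmin, and A.~Jha.
Well-balanced convex limiting for finite element discretizations of steady convection-diffusion-reaction equations.
arXiv:2401.03964, 2024.

\bibitem[Kuz07]{k2007}
D.~Kuzmin.
Algebraic flux correction for finite element discretizations of coupled systems.
In: \emph{Computational Methods for Coupled Problems in Science and Engineering II}, CIMNE, Barcelona, 2007.

\bibitem[Kuz20]{k2020}
D.~Kuzmin.
Monolithic convex limiting for continuous finite element discretizations of hyperbolic conservation laws.
\emph{Comput. Methods Appl. Mech. Engrg.} 361 (2020), 112804.

\bibitem[Loh19]{l2019}
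C.~Lohmann.
On the solvability and iterative solution of algebraic flux correction problems for convection-reaction equations.
Ergebnisberichte des Instituts f\"ur Angewandte Mathematik 612, TU Dortmund, 2019.

\bibitem[Pap94]{p1994}
C.~H. Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of existence.
\emph{J. Comput. System Sci.} 48 (1994), 498--532.

\bibitem[PP21]{pp2021}
C.~H. Papadimitriou and B.~Peng.
Public goods games in directed networks.
In: \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, 2021.

\bibitem[Zal79]{z1979}
S.~T. Zalesak.
Fully multidimensional flux-corrected transport algorithms for fluids.
\emph{J. Comput. Phys.} 31 (1979), 335--362.

\end{thebibliography}
}

\appendix

\section{Proof of membership in PPAD}\label{sec:membership}

We use the following special case of \cite[Proposition~2.2]{ey2010}. Suppose that each instance of a search problem defines a self-map $\Phi$ of a rational cube, that the cube and the values of $\Phi$ at rational points are computable in polynomial time, and that $\Phi$ has a Lipschitz constant of polynomial bit length. Then, given a rational $\omega>0$, the problem of finding $U$ with $\|\Phi(U)-U\|_\infty<\omega$ belongs to PPAD.

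\begin{proof}[Proof of membership in Theorem~\ref{thm:ppad}]
We identify $U$ with the vector of its $N\coloneqq\#\II$ interior values. The proof consists of two steps.

\emph{Step~1 (coercivity).}
Let $H$ be the symmetric part of $A$. Its smallest eigenvalue is at least $\alpha\coloneqq\det H/(\operatorname{tr}H)^{N-1}$. In $\Res(U)\cdot U$, the stabilization on an interior edge contributes $\beta_{ij}(u_i-u_j)^2\ge0$. On an edge with $j\notin\II$, it contributes at least $-w_{ij}|u_i||u_j|$. Hence,
\[
 \Res(U)\cdot U\ge\alpha|U|^2-C_0|U|
 \quad\text{with}\quad
 C_0\coloneqq\sum_{i\in\II}\Bigl(|f_i|+\sum_{j\in\NN_i\setminus\II}(|a_{ij}|+w_{ij})|u_j|\Bigr).
\]
The number $L\coloneqq1+(C_0+1)/\alpha$ has polynomial bit length, and
\begin{equation}\label{eq:coercive}
 \Res(U)\cdot U\ge|U|\quad\text{whenever } |U|\ge L-1.
\end{equation}

\emph{Step~2 (fixed-point formulation).}
Define a self-map of $[-L,L]^N$ by
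\[
 \Phi(U)\coloneqq\frac{U-\Res(U)}{\lambda(U)}
 \quad\text{with}\quad
 \lambda(U)\coloneqq\max\bigl\{1,\ \|U-\Res(U)\|_\infty/L\bigr\}.
\]
It is computable in polynomial time. By Lemma~\ref{lem:axioms}, it has a Lipschitz constant of polynomial bit length, and $\lambda\le\Lambda$ on the cube for a computable $\Lambda$ of polynomial bit length.

Let $\|\Phi(U)-U\|_\infty<\min\{\mathrm{tol},1/(\Lambda N)\}$, and abbreviate $\lambda=\lambda(U)$. If $\lambda>1$, then $\|\Phi(U)\|_\infty=L$ and thus $|U|\ge L-1$. However,
\[
 \Res(U)\cdot U=(1-\lambda)|U|^2-\lambda\,(\Phi(U)-U)\cdot U<|U|,
\]
which contradicts \eqref{eq:coercive}. Hence, $\lambda=1$ and $\|\Res(U)\|_\infty=\|\Phi(U)-U\|_\infty<\mathrm{tol}$.
\end{proof}

\end{document}
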